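\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\w}{\wedge}
\newcommand{\de}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\sig}{\operatorname{sign}}

\title{Ghosts in gravity with several tetrads\\ and a single connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The bi-gravity model of Alexandrov and Speziale, in which two tetrads share one Lorentz connection, has eight degrees of freedom, six of them of unknown nature. We show that they include ghosts. For any number of tetrads and any potential, the energy of short-wavelength perturbations is indefinite at every point where the generic constraint structure is realized. In the original model at least three of the eight degrees of freedom are ghosts or unstable. We also compute the characteristics of that model. Generically they do not include the light cone of either metric, and there are solutions on which the equations are not hyperbolic for any foliation. In contrast, near conformally related tetrads the models with polynomial potential coincide with general relativity at the full non-linear level, unless the Weyl curvature meets an explicit resonance condition.
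\end{abstract}

\section{Introduction}

The interactions which free massive gravity and bi-gravity from the Boulware--Deser (BD) ghost \cite{BD,dRGT,HR} are wedge products of tetrads \cite{HiR}. In the first order formalism each tetrad normally comes with its own connection. Alexandrov and Speziale proposed to let two tetrads share a single one \cite{AS}. They found linearized general relativity (GR) around conformally related tetrads, and eight degrees of freedom in the canonical analysis of the full theory. They interpreted these as a massless graviton and six further modes, and argued that the BD ghost is absent because the two constraints that remove it in bi-gravity survive. They left open what the six modes are, and what happens for other potentials or more tetrads.

There are reasons to suspect ghosts. For massive gravity and multi-gravity it was argued from constraint counting that ghosts appear when the kinetic term is modified or the symmetricity condition on the tetrads is lost \cite{dRMT,dRT}. The modified non-chiral Plebanski theories also have eight degrees of freedom \cite{AK}. Around maximally symmetric backgrounds they describe two gravitons and a scalar \cite{Sp}, and in Lorentzian signature one of the gravitons is a ghost \cite{Mi}. For related theories whose extra modes are invisible on those backgrounds, Krasnov and Mitsou remarked that a ghost should be expected on more general ones \cite{KM}. None of this settles the case of \cite{AS}. Counting does not give the sign of the energy, and on the backgrounds where the modes are visible even the connection equation is hard to solve. We avoid the last difficulty by never eliminating the connection.

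Our first result promotes the linear agreement with GR to an exact one, for any number $N$ of tetrads. Away from a resonance, all solutions close to a conformally related background are solutions of Einstein's equations. The additional modes therefore appear at no order of the classical perturbative expansion.

The main result concerns the backgrounds which do carry eight degrees of freedom. For a given large wave vector, the energy is a quadratic form on a 16-dimensional physical phase space. We prove that its numbers $n_\pm$ of positive and negative directions obey
\be
n_\pm\ge 3\quad\mbox{for any $N$ and any potential},
\qquad
n_\pm\ge 6\quad\mbox{in the model of \cite{AS}}.
\label{main}
\ee
No symmetry of the background is assumed. The only hypothesis is regularity, defined in section \ref{sec-lin}, which says that the only constraints on the connection and its momentum are those required by gauge invariance.

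Finally, for two tetrads we solve the tetrad equations and reduce the characteristic equation to an explicit form. This proves that regular solutions exist, and shows that on them the eight modes generically do not include a graviton moving on a metric light cone.

Section \ref{sec-model} introduces the models and section \ref{sec-GR} treats the neighbourhood of conformally related tetrads. Section \ref{sec-lin} sets up the linearization on a general background, section \ref{sec-energy} proves \eqref{main}, and section \ref{sec-char} describes the characteristics. We discuss the scope of the results in section \ref{sec-disc}. The appendices contain the calculations for section \ref{sec-char} and a local existence proof.

Internal indices are $I,J=0,\dots,3$, with $\eta=\mathrm{diag}(-,+,+,+)$ and $\eps_{0123}=1$. The signature of a quadratic form is $\sig=n_+-n_-$. A subspace is isotropic if the form vanishes on it. At a given point we identify 4-forms with numbers by a choice of volume form.

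\section{The model}
\label{sec-model}

We take $N$ tetrads $e_a^I$, of which at least $e_1$ is invertible, and one Lorentz connection $\omega$ with curvature $F$ and covariant exterior derivative $D$. The Lagrangian is
\be
\CL(e,F)=B(e)\w F-V(e),
\qquad
B^{IJ}=\sum_a e_a^I\w e_a^J,
\label{action}
\ee
where $B\w F$ stands for $\frac14\eps_{IJKL}B^{IJ}\w F^{KL}$. The potential $V$ is any Lorentz invariant 4-form built analytically and covariantly from the tetrads, without derivatives. We call it polynomial if
\be
V=\frac1{24}\,p^{abcd}\,\eps_{IJKL}\,e_a^I\w e_b^J\w e_c^K\w e_d^L
\label{poly}
\ee
with constant symmetric $p$. The model of \cite{AS} has $(e_1,e_2)=(e_+,e_-)$ and a polynomial potential. Its coupling $\beta_r$, $r=0,\dots,4$, is the component of $p$ with $r$ indices equal to $+$.

\subsection{Equations of motion}

The connection equation is $DB=0$. The tetrad equations $\partial_e\CL=0$ are algebraic in $(e,F)$. For a polynomial potential they read
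\be
\eps_{IJKL}\Bigl(e_a^J\w F^{KL}-\tfrac13\,p^{abcd}\,e_b^J\w e_c^K\w e_d^L\Bigr)=0.
\label{tetradeq}
\ee
A pair $(e,F)$ which solves the tetrad equations at one point will be called a \emph{datum}. Given a datum, let $\CX$ be the space of tetrad perturbations $x$, of dimension $d=16N$. We write $b(x)$ for the first variation of $B$, and $M$ for the Hessian of $\CL$ with respect to $e$ at fixed $F$. With $G=\delta F$, the linearized tetrad equations are
\be
M(x,x')+b(x')\w G=0\qquad\mbox{for all }x'\in\CX.
\label{lintet}
\ee

\subsection{Gauge symmetries}
\label{subsec-gauge}

The action is invariant under local Lorentz transformations and diffeomorphisms. We need the pointwise content of the latter. Let $A\in\mathfrak{gl}(4)$ act on spacetime covectors, and as a derivation on all forms. Covariance means that $\CL(e^Ae,e^AF)=e^{\mathrm{tr}A}\CL(e,F)$. Hence data are mapped to data, and differentiating in $A$ we find that, at any datum,
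\be
(A\cdot e,\,A\cdot F)\ \mbox{ solves \eqref{lintet}},
\qquad
b(A\cdot e)=A\cdot B,
\qquad
B\w A\cdot F=\CL\,\mathrm{tr}A.
\label{cov}
\ee
The map $A\mapsto A\cdot e$ is injective because $e_1$ is invertible. For a covector $\xi$ and a vector $\zeta$, we denote by $\xi\otimes\zeta$ the element acting as $\xi\w i_\zeta$.

For special potentials there are further gauge symmetries acting algebraically on the tetrads, such as the two found in \cite{AS} for $V=0$. We fix them locally by adding to $V$ the term $\det(e_1)\sum_s\gamma_s^2$, where the $\gamma_s(e)$ are scalars which restrict to coordinates on the gauge orbits. Variation along the orbits gives $\gamma_s=0$, and the other equations are then unchanged. The gauge-fixed model is again of the form \eqref{action}.

\section{Conformally-related backgrounds}
\label{sec-GR}

In this section the potential is polynomial. Tetrads $e_a=u_ae$, with $u$ a constant unit vector, solve the field equations when $p^{abcd}u_bu_cu_d=\Lambda u_a$ and $e$ solves Einstein's equations with cosmological constant $\Lambda$. For $N=2$ these are the backgrounds studied in \cite{AS}.

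A constant $O(N)$ rotation of the tetrads leaves $B$ unchanged. We use it to set $u=(1,0,\dots,0)$ and to diagonalize $p^{11\alpha\beta}$, where $\alpha,\beta\ge2$. Then
\be
p^{1111}=\Lambda,\qquad p^{111\alpha}=0,\qquad
p^{11\alpha\beta}=\bigl(m_\alpha+\tfrac13\Lambda\bigr)\delta^{\alpha\beta},
\ee
which defines the constants $m_\alpha$. For an \emph{arbitrary} solution we write $e_1=e$, $e_\alpha=\phi_\alpha$ and $F=\frac13\Lambda\,e\w e+W$. The equations \eqref{tetradeq} with $a=\alpha$ become
\be
\CA_\alpha\phi_\alpha\equiv\eps_{IJKL}\,\phi_\alpha^J\w\bigl(W^{KL}-m_\alpha e^K\w e^L\bigr)=O(\phi^2).
\label{phieq}
\ee
In the frame $e$, the right-hand side is a polynomial in $\phi$ with only quadratic and cubic terms, and its coefficients depend only on the couplings. For $\|\phi\|\le1$ it is thus bounded by $c\|\phi\|^2$ with a constant $c$. Let $\CA=\oplus_\alpha\CA_\alpha$. Wherever $\CA$ is invertible, we obtain the alternative
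\be
\phi=0\qquad\mbox{or}\qquad \|\phi\|\ge\min\Bigl(1,\ \frac{1}{c\,\|\CA^{-1}\|}\Bigr).
\label{gap}
\ee
Where $\phi=0$, the remaining equations are those of the Einstein--Cartan theory.

On an Einstein background $W$ is the Weyl curvature $C$. Writing $\phi^J=\phi^J{}_Me^M$ and multiplying \eqref{phieq} by $e^P$, one finds that $\CA_\alpha$ is proportional to
\be
\phi^P{}_I\ \mapsto\ C^{PM}{}_{IJ}\,\phi^J{}_M+m_\alpha\bigl(\phi^P{}_I-\delta^P_I\,\phi^J{}_J\bigr).
\ee
Let $\psi_1,\psi_2,\psi_3$ be the eigenvalues of the operator $C^+$ by which $\frac12C^{IJ}{}_{KL}$ acts on self-dual bivectors. The Weyl term annihilates the pure trace part of $\phi$. On antisymmetric $\phi$ the cyclic identity turns it into $-\frac12C_{PIKL}\phi^{KL}$. Symmetric traceless tensors form the product of the self-dual and anti-self-dual representations, and there Lorentz covariance makes it a multiple of $C^+\otimes1+1\otimes\overline{C^+}$. The multiple is 1, as one sees from $\phi=\mathrm{diag}(1,1,-1,-1)$ and a diagonal, purely electric $C$. Thus $\CA$ is invertible exactly when
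\be
m_\alpha\ne0,\qquad m_\alpha\ne\psi_i,\qquad m_\alpha\ne-\psi_i-\bar\psi_j
\qquad\mbox{for all }\alpha,i,j.
\label{nonres}
\ee

We conclude from \eqref{gap} that \emph{if a background satisfies \eqref{nonres} on a compact region, then every solution whose tetrads and curvature are uniformly close enough to it has $\phi=0$ there, and is an exact solution of GR.} The same holds for formal power series around the background, since the lowest non-vanishing order of $\phi$ would lie in the kernel of $\CA$.

For the doubly flat background of \cite{AS}, the condition \eqref{nonres} is simply $\beta_0-2\beta_2+\beta_4\ne0$. The linearization of \eqref{phieq} is the algebraic equation for the off-diagonal perturbations found there.

\section{Linearization on a general background}
\label{sec-lin}

\subsection{Principal part}

Around any solution, with $w=\delta\omega$, the quadratic Lagrangian is $b(x)\w Dw+\frac12M(x,x)+B\w(w\w w)$. By \eqref{lintet}, $x$ counts as one derivative of $w$. At short wavelengths we therefore freeze the coefficients at a point and keep
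\be
\CL_{(2)}=b(x)\w\de w+\tfrac12M(x,x).
\label{princ}
\ee
This depends on the background only through the datum. Its field equations are \eqref{lintet} and $\de b=0$, with $G=\de w$. It is invariant under $w\to w+\de\lambda$. By \eqref{cov} it is also invariant, up to a total derivative, under the diffeomorphisms $\delta w=i_\zeta F$, $\delta x=(\partial\zeta)\cdot e$.

For a plane wave with covector $\xi$, the field $G$ lies in the 18-dimensional space $L_\xi$ of Lie algebra valued 2-forms divisible by $\xi$. This space is its own orthogonal complement for the wedge pairing. Hence the plane wave solutions form the kernel of the quadratic form
\be
\Sigma_\xi(x,G)=M(x,x)+2\,b(x)\w G\qquad\mbox{on }\CX\oplus L_\xi.
\label{symbol}
\ee
The kernel always contains the four diffeomorphisms $(\xi\otimes\zeta)\cdot(e,F)$. We call $\xi$ \emph{characteristic} if the kernel is larger. We call the datum \emph{regular} if some covector is not characteristic. The characteristic covectors of a regular datum form a proper algebraic subset.

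\subsection{Phase space}

Regularity has a direct canonical meaning. Take coordinates $X^\mu$ with $n=\de X^0$ non-characteristic. The spatial connection is conjugate to the spatial part of $B$, which gives 36 canonical variables. To reach the Hamiltonian one must eliminate the tetrads and the 18 velocities, and the Hessian with respect to these variables is $\Sigma_n$. Since its kernel is four-dimensional, the elimination leaves four multipliers and four constraints, those of the diffeomorphisms. With the six Gauss constraints one gets $(36-2\times10)/2=8$ degrees of freedom. This is the generic situation of \cite{AS}. A larger kernel would signal further constraints or gauge symmetries.

Now consider a spatial Fourier mode of \eqref{princ}, and choose the coordinates so that it depends on space only through $X^1$. We assume that $\ell=\de X^1$ is also non-characteristic. The instantaneous data obey the tetrad equations, the Gauss law and the spatial Bianchi identity. They form the complexification of
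\be
\CS=\bigl\{(x,G)\mbox{ solving \eqref{lintet}}\ :\ n\w\ell\w b(x)=0,\ \ n\w\ell\w G=0\bigr\}.
\label{defS}
\ee
The gauge parameter $\zeta$ and its time derivative generate the 8-dimensional subspace
\be
\CG=\bigl\{(n\otimes\zeta+\ell\otimes\zeta')\cdot(e,F)\bigr\}\subset\CS,
\ee
and the physical phase space is $\CS/\CG$. The frequencies of the mode are the numbers $\Omega$ for which $\ell-\Omega n$ is characteristic.

On $\CS$ we can split $G=G_n+G_\ell$ with $G_n\in L_n$ and $G_\ell\in L_\ell$. Up to the Gauss law and a spatial divergence, the Hamiltonian density of \eqref{princ} is $b\w n\w i_{\partial_0}G-\CL_{(2)}$, which equals $b\w G_n-\CL_{(2)}$. Since \eqref{lintet} gives $M(x,x)=-b\w G$, the energy is
\be
E=\tfrac12\,b(x)\w(G_n-G_\ell).
\label{energy}
\ee
The splitting of $G$ is ambiguous by multiples of $n\w\ell$, which drop out by \eqref{defS}. The energy of the Fourier mode is the Hermitian extension of $E$.

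\section{Sign of the energy}
\label{sec-energy}

\subsection{A signature formula}
\label{subsec-sig}

We first show that $\dim\CS=24$, that the kernel of $E$ is exactly $\CG$, and that
\be
\sig E=\sig\Sigma_n-\sig\Sigma_\ell.
\label{sigformula}
\ee
The expression \eqref{energy} is an instance of Wall's form for three Lagrangian subspaces \cite{Wall}, and \eqref{sigformula} is an identity of the kind familiar for the Maslov index. We prove it directly from the following fact of linear algebra. If a real quadratic form has kernel $\mathcal R$ and an isotropic subspace $\CI$, then its restriction to $\CI^\perp$ has the same signature and has kernel $\CI+\mathcal R$. Indeed, modulo $\mathcal R$ the form is the orthogonal sum of the form on $\CI^\perp/\CI$ and of hyperbolic planes.

We apply this to the form $\Sigma_n(x_1,G_1)-\Sigma_\ell(x_2,G_2)$, on a space of dimension $2(d+18)$, and to
\be
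\CI=\{x_1=x_2,\ \ G_1=G_2\in L_n\cap L_\ell\},\qquad\dim\CI=d+6.
\ee
Here $\mathcal R=\ker\Sigma_n\oplus\ker\Sigma_\ell$. It meets $\CI$ trivially, since $(n\otimes\zeta)\cdot e=(\ell\otimes\zeta')\cdot e$ forces $\zeta=\zeta'=0$. Hence $\dim\CI^\perp=d+30$.

Orthogonality to the $\CX$ directions of $\CI$ says that $(x,G)=(x_1-x_2,G_1-G_2)$ solves \eqref{lintet}. Orthogonality to $L_n\cap L_\ell$ says that $n\w\ell\w b(x)=0$. Therefore $\CI^\perp/\CI\cong\CS$, which has dimension 24, and the image of $\mathcal R$ is $\CG$. On the representative $(x,G_n;\,0,-G_\ell)$ the form equals $M(x,x)+2b\w G_n=2E$. This proves all three claims. In particular, $E$ is non-degenerate on the 16-dimensional space $\CS/\CG$.

\subsection{Arbitrary potentials}

Let $A$ be a traceless transformation of the plane spanned by $\de X^2$ and $\de X^3$, with $A\cdot n=A\cdot\ell=0$. It annihilates $n\w\ell$ and $\de X^2\w\de X^3$, and preserves the span of the other four coordinate 2-forms, which we call mixed. Thus $A\cdot B$ and $A\cdot F$ are mixed, and by \eqref{cov} the perturbation $(A\cdot e,A\cdot F)$ belongs to $\CS$.

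To find its energy, let $Z=\mathrm{diag}(1,-1,0,0)$ in the basis $\de X^\mu$. It commutes with $A$, it maps every 2-form to a mixed one, and $Z\cdot G=G_n-G_\ell$ for mixed $G$. On mixed forms $A$ squares to $-\det A$, where the determinant is that of the $2\times2$ block. Since a traceless derivation annihilates 4-forms, we get
\be
2E=(A\cdot B)\w(A\cdot Z\cdot F)=-B\w(A\cdot A\cdot Z\cdot F)=\det A\ B\w Z\cdot F=0.
\ee
The last step is \eqref{cov} with $\mathrm{tr}Z=0$.

These $A$ form a three-dimensional space, and no non-zero one has the form $n\otimes\zeta+\ell\otimes\zeta'$. They therefore give a three-dimensional isotropic subspace of $\CS/\CG$. A non-degenerate form with such a subspace has
\be
n_+\ge3,\qquad n_-\ge3.
\ee
A healthy degree of freedom contributes two positive directions. Hence \emph{at any regular datum of any model \eqref{action}, at most six of the eight degrees of freedom are healthy.} We used nothing about $B$ beyond covariance. The result thus also holds for Newton's constants of either sign and in the presence of Holst terms.

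\subsection{Two tetrads with polynomial potential}

If $V$ is polynomial, $\CL$ is linear in all lapses and shifts. Covariantly, any perturbation $x_a^I=\alpha_a^I\,\xi$ satisfies $M(x,x)=0$, because $\xi\w\xi=0$. It also has $b(x)\in L_\xi$. These perturbations and $L_\xi$ therefore span an isotropic subspace for $\Sigma_\xi$, and this subspace contains the four diffeomorphisms.

For $N=2$ it has dimension $8+18=26$ in a space of dimension $32+18=50$. If $\xi$ is non-characteristic, dividing by the kernel gives a 22-dimensional isotropic subspace of a non-degenerate 46-dimensional space. Thus $|\sig\Sigma_\xi|\le2$. By \eqref{sigformula}, $|\sig E|\le4$, that is
\be
n_+\ge6,\qquad n_-\ge6.
\ee
So \emph{at any regular datum of the model of \cite{AS}, at most five of the eight degrees of freedom are healthy.} The linearity in lapses and shifts, which helps to remove the BD ghost in bi-gravity, is here the reason for the stronger bound.

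\section{Characteristics}
\label{sec-char}

In this section the potential is polynomial. Appendix \ref{ap-exist} shows that every regular datum is the value at a point of an analytic local solution. All statements below are therefore realized on solutions of the full field equations.

\subsection{Absence of light cones}

The function $\CL(e,F)$ involves $\eps_{IJKL}$ but not $\eta_{IJ}$. An internal transformation $U\in SL(4,\mathbb R)$ of $e^I_a$ and $F^{IJ}$ thus maps a regular datum to a regular datum with the \emph{same} characteristic covectors. On the other hand, as $U$ varies, the metric of $Ue_1$ runs through all Lorentzian conformal classes. A proper algebraic set contains only finitely many light cones. Hence, for all $U$ outside a closed set of measure zero, the light cone of $Ue_1$ is not contained in the characteristic set. The same argument applies to any invertible linear combination of the tetrads.

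\subsection{Two tetrads}

Let $N=2$, and suppose that $e_-e_+^{-1}$ has four distinct real eigenvalues $z_I$. In a unimodular internal eigenbasis, which need not be orthonormal,
\be
(e_+^I,e_-^I)=v_I\,\theta^I,\qquad v_I=(1,z_I).
\ee
From now on repeated indices are not summed. We set $c_{IJ}=1+z_Iz_J$, assumed non-zero, and $s_{IJ}=z_J-z_I$.

It is convenient to add the indices $0,1,2,3$ as elements of $\mathbb Z_2\times\mathbb Z_2$. The triple $(ijk)$ is always a cyclic permutation of $(123)$. For a pair $I\ne J$ we write $J=I+i$, $K=I+j$, $L=I+k$, so that $(IJKL)$ is an even permutation. The three numbers $\lambda_i=c_{IJ}c_{KL}$ satisfy $\lambda_j-\lambda_k=s_{IJ}s_{KL}\ne0$.

The following results are derived in appendices \ref{ap-symbol} and \ref{ap-special}.

\begin{itemize}
\item The general solution of the tetrad equations is
\be
F^{KL}=\kappa_i\,c_{KL}\,\theta^K\w\theta^L+f_{IJ}\,\theta^I\w\theta^J,
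\label{solF}
\ee
where the six numbers $f_{IJ}=f_{JI}$ are arbitrary. The only conditions are that
\be
R(z)=\sum_i\kappa_i\lambda_i(z)-\sum_{r=0}^4\beta_{4-r}\,\sigma_r(z)
\label{defR}
\ee
and its gradient in $z$ vanish, where $\sigma_r$ are the elementary symmetric polynomials. Every choice of $(z,\kappa)$ satisfies them for exactly one set of couplings.

\item Let $\xi=\sum_I\xi_I\theta^I$ with all $\xi_I\ne0$, and define
\be
g_{IJ}=\frac{(\kappa_j-\kappa_k)(\lambda_j-\lambda_k)}{s_{IJ}^2},\qquad
\mu_i=\lambda_j\lambda_k\,\frac{\kappa_j-\kappa_k}{\lambda_j-\lambda_k},\qquad
\hat f_{IJ}=f_{IJ}\,\frac{\xi_K\xi_L}{\xi_I\xi_J}.
\ee
Then $\xi$ is characteristic if and only if the form
\be
Q=\sum_{I<J}\left[g_{IJ}\nu_I\nu_J+\mu_i\,y_{Ii}y_{Ji}
+c_{IJ}\hat f_{IJ}\left(\frac{\lambda_k\,y_{Ij}y_{Jj}}{\lambda_i-\lambda_k}-\frac{\lambda_j\,y_{Ik}y_{Jk}}{\lambda_i-\lambda_j}\right)\right]
\label{Q}
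\ee
is degenerate on the 10-dimensional space of $(\nu_I,y_{Ii})$ defined by
\be
\sum_iy_{Ii}=0,\qquad
\sum_Iy_{Ii}=\sum_I\nu_I\frac{\partial}{\partial z_I}\log\frac{\lambda_j}{\lambda_k}.
\label{yconstr}
\ee
Moreover, $\sig\Sigma_\xi=\sig Q$.

\item The datum is regular for an open dense set of $(z,\kappa,f)$. For every $N\ge2$ there is an open set of couplings admitting regular data, and hence solutions with eight degrees of freedom.

\item Suppose that $f=0$ and $(z,\kappa)$ is generic, or that all $\beta_r$ vanish and
\be
\sum_if_{0i}f_{jk}(\lambda_j-\lambda_k)\ne0.
\label{Pf}
\ee
Then the characteristic equation is
\be
\xi_0\,\xi_1\,\xi_2\,\xi_3=0,
\label{planes}
\ee
and the energy has $n_+=n_-=8$.

\item Suppose that $(z,\kappa)$ is generic and that $f_{01}$ is the only non-zero $f_{IJ}$. Then the datum is regular, and its characteristic set contains a quadric
\be
\xi_0\xi_1=\Gamma f_{01}\,\xi_2\xi_3,\qquad \Gamma(z,\kappa)\ne0.
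\label{quadric}
\ee
\end{itemize}

Equation \eqref{planes} describes transport along the four vectors dual to $\theta^I$. There is no wave cone at all. If the eigenbasis is orthonormal, three of these vectors are spacelike for both metrics.

The quadric \eqref{quadric} is defined by a form $P$ with two positive and two negative directions. Any non-characteristic $n$ has $P(n)\ne0$, so there is a real $\ell$, orthogonal to $n$ with respect to $P$, such that $P(\ell)P(n)>0$. The equation $P(\ell-\Omega n)=0$ then has imaginary roots. We conclude that on these backgrounds, however small $f_{01}$ is, \emph{every} non-characteristic foliation has perturbations growing at a rate proportional to their wave number.

\section{Discussion}
\label{sec-disc}

We have found two distinct regimes in gravity with several tetrads and one connection. Near a conformally related background satisfying \eqref{nonres}, the theory is GR. All other solutions are kept at a finite distance by \eqref{gap}, so classically there are no strongly coupled extra modes in this region. Equation \eqref{phieq} is unchanged if matter couples only to the tetrad $e$, so \eqref{gap} also holds with such matter.

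In the regime with eight degrees of freedom, the energy is always indefinite. This confirms the count of \cite{AS}, but shows that the constraints inherited from bi-gravity do not protect the model from ghosts. Changing the potential, adding tetrads or adding Holst terms does not help.

An indefinite Hamiltonian can be an artefact of the coordinates \cite{BCEL}. That is not the case here, because \eqref{main} holds for every pair of independent non-characteristic covectors. This covers every non-characteristic foliation and generic wave vectors, for all directions of the time flow except the finitely many whose annihilator is entirely characteristic.

The results have three limitations. The bounds \eqref{main} concern the short-wavelength limit, and we have not compared the scale at which it sets in with a possible effective field theory cutoff. They do not cover non-regular data, where intermediate numbers of degrees of freedom may occur. And while ghosts are present at all regular data, we have proved the failure of hyperbolicity only for the family \eqref{quadric}. A sector of these models which differs from GR and is healthy at short distances would have to consist entirely of non-regular data.

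\appendix

\section{Details of the two-tetrad calculation}
\label{ap-symbol}

We regard $e^I=(e^I_+,e^I_-)$ as an $\mathbb R^2$-valued 1-form. On $\mathbb R^2$ we use the Euclidean product, the determinant $[\,\cdot\,,\cdot\,]$, and the rotation defined by $v^\perp\cdot v'=[v,v']$. Thus $c_{IJ}=v_I\cdot v_J$ and $s_{IJ}=[v_I,v_J]$. We will use
\be
[a,b][c,d]=(a\cdot c)(b\cdot d)-(a\cdot d)(b\cdot c).
\label{Binet}
\ee
Wedge signs are omitted, and 4-forms are measured in units of $\theta^0\theta^1\theta^2\theta^3$. The Lagrangian is
\be
\CL=\sum_{I<J}(e^I\cdot e^J)F^{KL}-p(e^0,e^1,e^2,e^3).
\ee

\subsection*{Tetrad equations}

Vary $e^I$ along $\theta^K$ with $K\ne I$. The potential does not contribute. The result is a combination of the independent vectors $v_J$ and $v_L$, and the coefficient of $v_J$ is $\theta^K\theta^JF^{KL}$. These 24 conditions leave
\be
F^{KL}=\rho_{IJ}\,\theta^K\theta^L+f_{IJ}\,\theta^I\theta^J
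\ee
with symmetric $\rho$ and $f$. Varying $e^I$ along $\theta^I$ gives
\be
\sum_{J\ne I}\rho_{IJ}v_J=p(\,\cdot\,,v_{I+1},v_{I+2},v_{I+3}).
\label{diageq}
\ee
The product with $v_I$ shows that $\sum_J\rho_{IJ}c_{IJ}$ is independent of $I$. This implies $\rho_{IJ}c_{IJ}=\rho_{KL}c_{KL}$, so that $\rho_{IJ}=\kappa_ic_{KL}$, as in \eqref{solF}.

Introduce the multilinear forms
\be
q(w_0,\dots,w_3)=\sum_i\kappa_i\,(w_0\cdot w_i)(w_j\cdot w_k),\qquad R=q-p.
\ee
Equation \eqref{diageq} says that $R$ vanishes whenever three of its arguments $w_I$ equal the corresponding $v_I$. This is the condition on \eqref{defR}. It determines the $\beta_r$ uniquely, since the Jacobian of $\sigma_1,\dots,\sigma_4$ is the Vandermonde determinant.

It also follows that, for $w_K=v_K$ and $w_L=v_L$,
\be
R=g_{IJ}\,[v_I,w_I]\,[v_J,w_J]
\label{Rg}
\ee
with some coefficient $g_{IJ}$. To find it, put $w_I=v_J$ and $w_J=v_I$. The exchange leaves $p$ unchanged and changes $q$ by $-(\kappa_j-\kappa_k)(\lambda_j-\lambda_k)$. The right-hand side of \eqref{Rg} becomes $-g_{IJ}s_{IJ}^2$. This gives the value in the main text.

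\subsection*{The condition $\xi\w b=0$}

Write $x^I=\sum_P(\xi_P/\xi_I)\,x^I_P\,\theta^P$ with $x^I_P\in\mathbb R^2$. Then $b^{IJ}=(v_J\cdot x^I)\theta^J-(v_I\cdot x^J)\theta^I$. The components $JKL$ and $IJK$ of $\xi\w b^{IJ}=0$ are
\be
v_J\cdot x^I_K=v_J\cdot x^I_L\equiv c_{IJ}r_{IJ},
\qquad
v_J\cdot x^I_I+v_I\cdot x^J_J=c_{IJ}(r_{IJ}+r_{JI}).
\label{bconstr}
\ee
The other components follow by exchanging $I$ and $J$. The first equation expresses all off-diagonal $x^I_P$ through twelve free numbers $r_{IJ}$. We set
\be
x^I_I=\zeta_Iv_I+\nu_I\,(0,1),\qquad y_{Ii}=r_{I,I+j}-r_{I,I+k}.
\ee
The second equation becomes
\be
\zeta_I+\zeta_J+\sum_P\nu_P\,\partial_{z_P}\log c_{IJ}=r_{IJ}+r_{JI}.
\ee
It has a solution $\zeta$, necessarily unique, if and only if \eqref{yconstr} holds. The diffeomorphisms are $x^I_P\propto v_I$ with a coefficient independent of $P$. They shift $r_{IJ}$ by an amount depending only on $I$. Thus $(\nu,y)$ are coordinates on the solutions modulo diffeomorphisms.

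The solution space has dimension $14=32-18$, so the 18 conditions $\xi\w b=0$ are independent. In \eqref{symbol}, $G$ is the multiplier imposing them. Hence $\Sigma_\xi$ has the same signature and the same kernel dimension as the restriction of $M$ to this space.

\subsection*{The restricted Hessian}

We show that this restriction is $2Q$. The terms of $\frac12M$ containing $\kappa$ differ from the second order part of $q(e^0,\dots,e^3)=\sum_i\kappa_iB^{0i}B^{jk}$ by $\sum_i\kappa_ib^{0i}b^{jk}$. This vanishes because $b$ is divisible by $\xi$. By \eqref{Rg}, the part of $\frac12M$ without $f$ is therefore
\be
\sum_{I<J}g_{IJ}\Bigl(\nu_I\nu_J-[v_I,x^I_J]\,[v_J,x^J_I]\Bigr).
\ee
From \eqref{Binet} and \eqref{bconstr},
\be
[v_I,x^I_J]=-\frac{c_{IK}c_{IL}}{s_{KL}}\,y_{Ii},\qquad
[v_J,x^J_I]=\frac{c_{JK}c_{JL}}{s_{KL}}\,y_{Ji}.
\ee
This gives the first two terms of \eqref{Q}.

The remaining part is
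\be
Q_f=\sum_{I<J}\hat f_{IJ}\bigl(x^I_K\cdot x^J_L-x^I_L\cdot x^J_K\bigr).
\label{Qf}
\ee
By \eqref{bconstr}, the bracket is unchanged if we subtract $r_{IJ}v_I$ from $x^I_K$ and $x^I_L$, and $r_{JI}v_J$ from $x^J_K$ and $x^J_L$. After the subtraction,
\be
x^I_K=\frac{c_{IL}\,y_{Ij}}{s_{JL}}\,v_J^\perp,\qquad
x^J_L=\frac{c_{JK}\,y_{Jj}}{s_{IK}}\,v_I^\perp.
\ee
Since $s_{IK}s_{JL}=\lambda_i-\lambda_k$, their product is $c_{IJ}\lambda_k\,y_{Ij}y_{Jj}/(\lambda_i-\lambda_k)$. The other product follows by exchanging $K$ with $L$ and $j$ with $k$. This completes the derivation of \eqref{Q}.

\section{Special backgrounds}
\label{ap-special}

\subsection*{The case $f=0$}

Let $\chi_P$ be the characters of $\mathbb Z_2\times\mathbb Z_2$. Thus $\chi_0=1$, and for $P\ne0$ one has $\chi_P(I)=1$ if $I\in\{0,P\}$ and $-1$ otherwise. Put $y_{Ii}=\sum_P\chi_P(I)\,y^P_i$. Each $y^P$ lies in the plane $y_1+y_2+y_3=0$. By \eqref{yconstr}, $y^0$ is a linear function of $\nu$, while $y^1,y^2,y^3$ are free. At $f=0$,
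\be
Q=\Bigl[\sum_{I<J}g_{IJ}\nu_I\nu_J+2q_0(y^0)\Bigr]+2\sum_{P=1}^3q_P(y^P),
\qquad
q_P(y)=\sum_i\chi_P(i)\,\mu_i\,y_i^2.
\label{Qdiag}
\ee
In the coordinates $(y_2,y_3)$, the determinant of $q_i$ is $\Delta_i=\mu_j\mu_k-\mu_i\mu_j-\mu_i\mu_k$.

The determinant of \eqref{Qdiag} is rational in $(z,\kappa)$, so it is generically non-zero if it is non-zero in one example. Take
\be
z=(0,1,2,3),\quad\kappa=(1,0,0),
\qquad\mbox{so that}\qquad
\lambda=(7,4,3),\quad\mu=\bigl(0,\tfrac{21}4,\tfrac{28}3\bigr).
\label{example}
\ee
All $\Delta_i$ are non-zero. The bracket in \eqref{Qdiag} equals
\be
\tfrac13(\nu_0+3\nu_1)(3\nu_2+\nu_3)+2\mu_2(y^0_2)^2+2\mu_3(y^0_3)^2.
\ee
The first two linear forms vanish on the span of $\nu=(3,-1,0,0)$ and $\nu=(0,0,1,-3)$. On these vectors $4(y^0_2,y^0_3)$ takes the independent values $(\frac{16}3,-\frac94)$ and $(\frac{16}{21},\frac9{28})$. The four linear forms are thus independent, and the bracket is non-degenerate.

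Hence $\det Q$ is not identically zero, and regular data are open and dense. At $f=0$ the form $Q$ does not depend on $\xi$. For generic $(z,\kappa)$, all characteristic covectors therefore satisfy \eqref{planes}, and \eqref{sigformula} gives $\sig E=0$.

For $N>2$, extend a regular two-tetrad datum by $e_a=0$ for $a\ge3$, and add only the couplings $p^{11aa}$ and their permutations. The new perturbations do not enter $b$. They add diagonal blocks to $M$, of the form \eqref{phieq}, which are invertible for large $p^{11aa}$. The extended datum is thus regular. At a regular datum the equations \eqref{lintet} are independent, as noted in appendix \ref{ap-exist}. It therefore persists, and stays regular, under small changes of all couplings. A generic $O(N)$ rotation makes all its tetrads invertible.

\subsection*{One non-zero component of $f$}

If only $f_{01}\ne0$, then \eqref{Qdiag} acquires the term
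\be
c_{01}\hat f_{01}\bigl[h(y^0+y^1)-h(y^2+y^3)\bigr],
\qquad
h(y)=\frac{\lambda_3\,y_2^2}{\lambda_1-\lambda_3}-\frac{\lambda_2\,y_3^2}{\lambda_1-\lambda_2}.
\ee
For generic $(z,\kappa)$ the datum is regular, since $\hat f_{01}$ can be made small by the choice of $\xi$.

The variables $(y^2,y^3)$ form a separate block. In the coordinates $(y_2,y_3)$, the vector $u=(\mu_3,-\mu_2)$ satisfies $q_2u=-\Delta_2(1,1)$ and $q_3u=\Delta_3(1,1)$. Also $q_2+q_3=-2\mu_1(1,1)\otimes(1,1)$. Hence
\be
q_2^{-1}+q_3^{-1}=q_2^{-1}(q_2+q_3)q_3^{-1}=\frac{2\mu_1}{\Delta_2\Delta_3}\,u\otimes u.
\ee
The determinant of the block is then
\be
16\,\Delta_2\Delta_3\det\Bigl(1-\tfrac12c_{01}\hat f_{01}\,h\,(q_2^{-1}+q_3^{-1})\Bigr)
=16\bigl(\Delta_2\Delta_3-\mu_1h(u)\,c_{01}\hat f_{01}\bigr).
\ee
This gives \eqref{quadric} with $\Gamma=\mu_1h(u)c_{01}/(\Delta_2\Delta_3)$. The factor $\mu_1$ is non-zero when $\kappa_2\ne\kappa_3$, and $h(u)=343/12$ in the example \eqref{example}. So $\Gamma$ is generically non-zero.

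\subsection*{Vanishing couplings}

For $p=0$, equation \eqref{diageq} forces $\rho_{IJ}=a_Is_{KL}$ for some numbers $a_I$. Symmetry of $\rho$ requires $a_I=-a_J$ for all pairs, so $\rho=0$ and $\kappa=0$. The same calculation shows that the map $(v_I)\mapsto(c_{IJ})$ from $\mathbb R^8$ to $\mathbb R^6$ is a submersion. Its fibres leave $B$ unchanged and are the orbits of the two additional gauge symmetries. It follows that the eight independent $y_{Ii}$ are free variables. After the gauge fixing of section \ref{subsec-gauge}, the reduced form is the direct sum of $Q_f(y)$ and a definite two-dimensional form independent of $\xi$.

The perturbations $x^I_P=d_I$, independent of $P$, span a four-dimensional subspace of the $y$'s, with coordinates $[v_I,d_I]$. It is isotropic by \eqref{Qf}.

For a general solution of \eqref{bconstr}, $x^J_L-x^J_K$ is orthogonal to $v_I$. At fixed $J$ the three such differences sum to zero. Hence
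\be
x^J_L-x^J_K=\frac{t_J}{s_{IK}s_{IL}}\,v_I^\perp,
\ee
where the $t_J$ are coordinates on the quotient by the isotropic subspace. The form \eqref{Qf} pairs the subspace with the quotient by
\be
\sum_{I\ne J}\hat f_{IJ}\,d_I\cdot(x^J_L-x^J_K)
=\sum_{I\ne J}\frac{[v_I,d_I]}{\prod_{P\ne I}s_{IP}}\ \hat f_{IJ}s_{IJ}\ t_J.
\ee
The matrix $\hat f_{IJ}s_{IJ}$ is antisymmetric. Its Pfaffian is independent of $\xi$ and equals the left-hand side of \eqref{Pf}. When it is non-zero, $Q_f$ is non-degenerate with zero signature. Again all characteristic covectors satisfy \eqref{planes}, and $\sig E=0$.

It remains to see that all four hyperplanes in \eqref{planes} are characteristic, both here and for $f=0$. Every generic spatial Fourier mode has at least one frequency, so at each regular datum at least one hyperplane is characteristic. The condition that $\xi_I=0$ be characteristic is a Zariski closed condition on the parameters, $(z,f)$ or $(z,\kappa)$ respectively. The parameter space is irreducible, so one of the four conditions holds identically. Even permutations of the labels then give the other three.

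\section{Existence of solutions}
\label{ap-exist}

We show that every regular datum of \eqref{action} extends to an analytic local solution. Choose coordinates with $\de X^0$ and $\de X^1$ non-characteristic, and write $Y=(B,F)$.

The space \eqref{defS} is defined by $d+12$ equations in $d+36$ variables and has dimension 24. These equations, namely \eqref{lintet} and $\delta Y_{23}=0$, are thus independent. By the implicit function theorem there is an analytic family of nearby data parametrized by $Y_{23}$.

On the slice $X^0=0$, use this family to express $Y_{12}$ and $Y_{13}$ through $Y_{23}$, and set $\omega_1=0$. The system
\be
\partial_1Y_{23}=D_2Y_{13}-D_3Y_{12},\qquad
\partial_1\omega_2=F_{12},\qquad\partial_1\omega_3=F_{13}
\ee
is of Cauchy--Kovalevskaya form. At $X^1=0$ take $Y_{23}$ equal to its given value, $\omega_2=0$ and $\omega_3=X^2F_{23}$. The difference between $F_{23}$ and the corresponding curvature component of $\omega$ vanishes there and is independent of $X^1$. We obtain initial data satisfying the Gauss law and all tetrad equations.

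To evolve them, set $\omega_0=0$ and keep the time component of $e_1$ at its initial value. Omit the four tetrad equations obtained by varying this component. The restriction selects a complement to the kernel of $\Sigma_{\de X^0}$, on which that form is non-degenerate. The remaining tetrad equations therefore determine $e$ and $i_{\partial_0}F$ analytically in terms of the spatial part $\underline Y$ of $Y$. The system
\be
\partial_0\underline Y=\underline D\,(i_{\partial_0}Y),\qquad \partial_0\underline\omega=i_{\partial_0}F
\ee
is again of Cauchy--Kovalevskaya form, and as before it preserves $F=F(\omega)$.

The only equations left are the six components of the Gauss law and the four omitted ones. Each is the purely spatial component of a 3-form. The Noether identities of Lorentz transformations and diffeomorphisms express $D(DB)$ and $\sum_{a,I}(i_\zeta e_a^I)\,D(\partial\CL/\partial e_a^I)$ linearly and algebraically in terms of the field equations. Since $e_1$ is invertible, they reduce to a homogeneous linear system of ordinary differential equations in $X^0$ for these ten quantities. The quantities vanish initially, and hence throughout the local solution.

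\end{document}
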